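\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\sd}{\mathsf d}
\newcommand{\sH}{\mathsf H}
\newcommand{\sing}{\mathsf s}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\bO}{\overline\Omega}
\newcommand{\pO}{\partial\Omega}
\DeclareMathOperator{\Ric}{Ric}
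\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\dist}{dist}

\title[Gradient flows with general Dirichlet data]{Gradient flows and evolution variational inequalities for diffusion equations with general Dirichlet data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Fokker--Planck and porous medium equations with arbitrary smooth positive Dirichlet data, on a smooth bounded domain of any dimension, are gradient flows for an explicit transport distance of Figalli--Gigli type. Weak solutions coincide with the curves of maximal slope and with the limit of the minimising movement scheme. Although the energy is not semiconvex, they are also characterised by an evolution variational inequality (EVI), whose constant is controlled by the slope of the solution at the boundary. For the heat flow with constant data we determine when the Figalli--Gigli distance is contracted, a question raised by Ambrosio and Gigli: contraction holds among densities below the boundary value exactly when the domain is mean convex, and it fails under every larger bound. Finally, no distance at all gives an EVI for the entropy with a constant independent of the solution.
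\end{abstract}

\keywords{Gradient flows, Dirichlet boundary conditions, evolution variational inequality, mean curvature}
\maketitle

\section{Introduction}

This paper concerns the boundary value problem
\begin{equation}\label{eq:PDE}
\begin{cases}
\partial_t\rho=\nabla\cdot\big(e^{-V}\nabla(e^V\rho)^\alpha\big)&\text{in }\Omega\times(0,\infty),\\
\rho(0,\cdot)=\rho_0&\text{in }\Omega,\\
\rho=\lambda&\text{on }\pO\times(0,\infty).
\end{cases}
\end{equation}
Here $\Omega\subset\R^d$ is a smooth bounded domain, $\alpha\ge1$, $V\in C^\infty(\bO)$, and $\lambda:\pO\to(0,\infty)$ is an arbitrary smooth function. The case $\alpha=1$ is the Fokker--Planck equation, and the case $V=0$ is the porous medium equation. We ask how much of the theory of Wasserstein gradient flows \cite{JKO,Ot,AGS} survives when mass can cross the boundary. With no-flux conditions on a convex domain, the heat and porous medium equations are gradient flows in the strongest metric sense. Namely, they satisfy the \emph{evolution variational inequality}
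\begin{equation}\tag{EVI$_K$}
\frac12\frac{d}{dt}\cW(\rho_t,\nu)^2+\frac K2\cW(\rho_t,\nu)^2\le\cE(\nu)-\cE(\rho_t)\qquad\text{for all }\nu,
\end{equation}
with $\cW$ the Wasserstein distance, $\cE$ the internal energy and $K=0$. This inequality implies contraction, and on manifolds it ties the heat flow to Ricci curvature \cite{vRS,Er}.

For Dirichlet conditions, Figalli and Gigli \cite{FG} introduced the distance
\begin{equation}\label{eq:Wb}
Wb_2(\mu,\nu)^2=\inf\Big\{\int_{\bO\times\bO}\sd(x,y)^2\,d\gamma\ :\ \gamma\ge0,\ (\pi^1_\#\gamma)|_\Omega=\mu,\ (\pi^2_\#\gamma)|_\Omega=\nu\Big\},
\end{equation}
with $\sd(x,y)=|x-y|$. They proved that the minimising movements of the entropy solve the heat equation with a constant boundary value. Kim, Koo and Seo \cite{KKS} treated the porous medium equation. Erbar and Meglioli \cite{EM} characterised the solutions with constant data as the curves of maximal slope for the relaxed slope, for a class of non-linearities containing the powers $1\le\alpha\le3/2$. Two basic problems remained.

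The first is that of \emph{non-constant data}, for which the stationary state in general carries a current. For linear diffusion, Morales \cite{Mo} and Quattrocchi \cite{Qu} constructed convergent variational schemes, whose costs are in general not distances. Quattrocchi obtained a distance, and a curve of maximal slope, when $\Omega$ is an interval. The non-linear case is posed as an open question in \cite{KKS}. For general $\lambda$, we know of no earlier gradient flow description of \eqref{eq:PDE} in a transport metric if $d\ge2$ or $\alpha>1$.

The second is that of \emph{EVI and contraction}. The entropy is not geodesically convex for $Wb_2$ \cite[Rem.~3.4]{FG}. Ambrosio and Gigli asked whether the heat flow contracts $Wb_2$ nonetheless \cite[Open Problem 6.7]{AG}. Gw\'o\'zd\'z \cite{Gw} recently showed, using densities that blow up near $\pO$, that the flow is not even Lipschitz on the whole space. In particular it is not an EVI$_K$ flow there.

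\medskip
We address both problems. Let $h>0$ solve
\[
\nabla\cdot(e^{-V}\nabla h)=0\ \text{ in }\Omega,\qquad h=(e^V\lambda)^\alpha\ \text{ on }\pO,
\]
so that $\rho_\infty=e^{-V}h^{1/\alpha}$ is the stationary solution. Let $Wb_2^g$ be the distance \eqref{eq:Wb} built on the conformal metric $g=h^{1/\alpha-1}g_{\rm Eucl}$. We set
\begin{equation}\label{eq:structure}
\cW(\rho,\tilde\rho):=Wb_2^g(h\rho\,dx,\,h\tilde\rho\,dx),\qquad
\cE(\rho):=\int_\Omega F\Big(\frac\rho{\rho_\infty}\Big)\,h\rho_\infty\,dx,
\end{equation}
where
\[
F(r)=\frac{r^\alpha-\alpha r}{\alpha-1}+1\quad(\alpha>1),\qquad F(r)=r\log r-r+1\quad(\alpha=1).
\]
If $V=0$ and $\lambda$ is constant, then $\cW^2$ and $\cE$ are the squared distance and the energy of \cite{FG,KKS,EM}, both multiplied by $\lambda$.

\begin{theorem}\label{thm:A}
Let $\cE(\rho_0)<\infty$. Then \eqref{eq:PDE} has a unique weak solution, and the minimising movement scheme for $(\cE,\cW)$ converges to it. For a $\cW$-continuous curve $(\rho_t)_{t\ge0}$ starting at $\rho_0$ with $\cE(\rho_t)\le\cE(\rho_0)$, the following are equivalent:
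\begin{enumerate}
\item[(i)] it is the weak solution of \eqref{eq:PDE};
\item[(ii)] it is a curve of maximal slope of $\cE$ with respect to the local slope $|\partial\cE|$;
\item[(iii)] for every $s>0$ there is $K\in\R$ such that it solves {\rm EVI}$_K$ on $[s,\infty)$.
\end{enumerate}
Moreover, if $|(\rho_s/\rho_\infty)^\alpha-1|\le\Lambda\dist(\cdot,\pO)$ for some $s\ge0$ and $\Lambda\ge1$, then the solution satisfies {\rm EVI}$_K$ on $[s,\infty)$ with $K=-C\Lambda^2$, where $C=C(\Omega,\alpha,V,\lambda)$.
\end{theorem}

The competitor $\nu$ in the EVI is an arbitrary measure of finite energy, and the solution may have vacuum regions. Statement (iii) is new also for the heat equation with constant data.

The substitution $u=\rho/\rho_\infty$ turns \eqref{eq:PDE} into
\begin{equation}\label{eq:model}
\partial_tu=\Delta u^\alpha\ \text{ in }\Omega,\qquad u=1\ \text{ on }\pO,
\end{equation}
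where $\Delta$ is the Laplacian of a weighted Riemannian manifold with reference measure $\m$. It turns \eqref{eq:structure} into the distance $Wb_2$ and the energy $\cF(u\m)=\int_\Omega F(u)\,d\m$. Our second result holds for any smooth domain in a closed weighted manifold. It is a Dirichlet counterpart of the theorem of von Renesse and Sturm. We write $\Ric$ for the Bakry--\'Emery tensor and $\sH$ for the weighted mean curvature of $\pO$.

\begin{theorem}\label{thm:B}
Let $\alpha=1$ and $K\ge0$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Ric\ge K$ in $\Omega$ and $\sH\ge0$ on $\pO$;
\item[(ii)] every solution of \eqref{eq:model} with $0\le u_0\le1$ satisfies {\rm EVI}$_K$ for $(\cF,Wb_2)$;
\item[(iii)] any two solutions with $0\le u_0,v_0\le1$ satisfy
\[
Wb_2(u_t\m,v_t\m)\le e^{-Kt}\,Wb_2(u_0\m,v_0\m)\qquad\text{for all }t\ge0.
\]
\end{enumerate}
If the bound $1$ in {\rm(iii)} is replaced by any $L>1$, then {\rm(iii)} fails on every domain and for every $K\in\R$. For $\alpha>1$ and $K=0$, statement {\rm(i)} still implies {\rm(ii)} and {\rm(iii)}.
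\end{theorem}

In the Euclidean setting of Ambrosio and Gigli, the heat flow with constant boundary value $\lambda$ thus contracts $Wb_2$ on $\{\rho\le L\lambda\}$, where $L\ge1$, if and only if $L=1$ and $\Omega$ is mean convex. Convexity of $\Omega$ is not needed.

One might hope that a better distance gives one constant $K$ for all solutions. This is impossible, and the order $\Lambda^2$ in Theorem \ref{thm:A} is optimal among all distances.

\begin{theorem}\label{thm:C}
Let $\alpha=1$ and $L>9$. There are $c,\Lambda_0>0$ with the following property. Let $X$ be a set of densities, equipped with any distance for which $\cF$ is lower semicontinuous, and let $\Lambda\ge\Lambda_0$. Suppose that the solution of \eqref{eq:model} solves {\rm EVI}$_K$ for $\cF$ in $X$ whenever $u_0\in C^2(\bO)$ and $1\le u_0\le\min\{L,1+\Lambda\dist(\cdot,\pO)\}$. Then $K\le-c\Lambda^2$.
\end{theorem}

Let us indicate why an EVI can hold without semiconvexity. An EVI flow on the whole space would force semiconvexity \cite{DS}. For a single trajectory, however, it suffices that the energy lies above its tangent, up to a quadratic error, at the points of that trajectory. An optimal plan has three parts. The interior part is handled by the usual Jacobian computation, which leaves a non-negative second order remainder. The mass entering from $\pO$ is paid for by the boundary term of an integration by parts, through the Heintze--Karcher comparison. The mass leaving from a set $A\subset\Omega$ costs at most $\int_Au^\alpha\log u^\alpha$, up to curvature terms. This cost is non-positive if $u\le1$, which explains Theorem \ref{thm:B}. In general we absorb it into the interior remainder, using a trace inequality for Kantorovich potentials. The implication (ii)$\Rightarrow$(i) of Theorem \ref{thm:A} comes from variations that push mass across the boundary, and needs no chain rule.

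We close with further related work. For $\alpha=1$, multiplication by $h$ is Doob's transform. Weighted equations for the ratio to a stationary profile are familiar from the asymptotics of non-linear diffusion, see e.g.\ \cite{BGV}. Lyapunov functionals for boundary-driven equations were found in \cite{BLMV}. The interior computation is that of \cite{CMS} and \cite[Ch.~14, 23]{Vi}, and the quadratic form in Section \ref{sec:sharp} is the one of \cite{OW} with a boundary term of Reilly type. Profeta and Sturm \cite{PS} proved an EVI for the heat flow with zero boundary value in an enlarged space of charged measures. Our hypotheses are in some respects stronger than earlier ones: \cite{EM,KKS} allow Lipschitz domains and $\lambda=0$, \cite{EM} allows non-linearities other than powers, and \cite{Qu} allows rough coefficients. For general $\lambda$, the pair \eqref{eq:structure} differs from the one in \cite{Qu} even when $d=1$.

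\subsection*{Organization of the paper}
Section \ref{sec:space} describes optimal plans for $Wb_2$ on a weighted manifold. Section \ref{sec:EVI} states the above-tangent inequality and deduces the EVI, and Section \ref{sec:proof} proves that inequality. Theorems \ref{thm:A}--\ref{thm:C} are proved in Section \ref{sec:GF}. The appendices contain the trace inequality and the required facts on \eqref{eq:model}.

\section{The space $(\mathcal M(\Omega),Wb_2)$ over a weighted manifold}\label{sec:space}

From now on $(M,g)$ is a closed connected Riemannian manifold with distance $\sd$, and $\m=e^{-\Psi}\mathrm{vol}$ with $\Psi$ smooth. The set $\Omega\subset M$ is a domain with non-empty smooth boundary and outer unit normal $n$. We put
\[
\di\xi=e^\Psi\di_g(e^{-\Psi}\xi),\qquad\Delta=\di\nabla,\qquad\Ric=\Ric_g+\nabla^2\Psi,\qquad\sH=\sH_g-\partial_n\Psi,
\]
where $\sH_g$ is the sum of the principal curvatures, positive for a Euclidean ball. The weighted surface measure on $\pO$ is $\sigma$. Unless stated otherwise, constants $C$ depend only on these data and on $\alpha$.

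Let $\delta=\dist(\cdot,\pO)$ and $\Sigma_r=\{x\in\Omega:\delta(x)<r\}$. Let $\cT$ be the space of $\zeta\in C^\infty(\bO)$ vanishing on $\pO$; we extend such functions smoothly to $M$. Let $\theta\in\cT$ solve $-\Delta\theta=1$. By Hopf's lemma, $\partial_n\theta<0$ and $\delta/C\le\theta\le C\delta$.

The map $N(z,s)=\exp_z(-sn(z))$, for $z\in\pO$ and $s>0$ below the cut distance of $z$, parametrises an open subset of $\Omega$ of full measure. On this set $\delta=s$ is smooth and $d\m=\Theta\,ds\,d\sigma$, with $\Theta(z,0)=1$ and $\partial_s\log\Theta=\Delta\delta$. We have $\Delta\delta=-\sH$ at $s=0$, and Bochner's formula gives $\partial_s\Delta\delta\le-\Ric(\nabla\delta,\nabla\delta)$. Hence, as in \cite{HK}, if $\Ric\ge\kappa$ in $\Omega$ and $\sH\ge\kappa'$, then
\begin{equation}\label{eq:HK}
\Delta\delta\le-\kappa'-\kappa\delta,\qquad\log\Theta\le-\kappa'\delta-\tfrac\kappa2\delta^2\qquad\text{a.e.\ in }\Omega.
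\end{equation}

\subsection{Optimal plans and potentials}
Formula \eqref{eq:Wb} defines a distance on the set $\mathcal M(\Omega)$ of finite non-negative measures; the proof of \cite[Thm.~2.2]{FG} uses only the metric structure. Plans are taken without mass on $\pO\times\pO$, so their total mass is at most $\mu(\Omega)+\nu(\Omega)$. A transport along a geodesic that meets $\pO$ can be replaced, at no higher cost, by transports to and from nearest boundary points. Therefore $Wb_2$ depends only on $g|_\Omega$, and the infimum does not change if we allow plans on $M\times M$.

Let $c=\sd^2/2$. A real function on $M$ is \emph{$c$-concave} if it is an infimum of functions $c(\cdot,y)+\text{const}$. Such functions are uniformly Lipschitz and semiconcave \cite{Mc,CMS}. The next lemma is the Riemannian form of the duality in \cite{FG}.

\begin{lemma}\label{lem:dual}
For $\mu,\nu\in\mathcal M(\Omega)$ there are an optimal plan $\gamma$ and $c$-concave functions $\phi,\psi$ vanishing on $\pO$ such that $\phi(x)+\psi(y)\le c(x,y)$ on $\bO\times\bO$, with equality $\gamma$-a.e. In particular $\phi,\psi\le\delta^2/2$ in $\Omega$ and $\frac12Wb_2(\mu,\nu)^2=\int\phi\,d\mu+\int\psi\,d\nu$.
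\end{lemma}

\begin{proof}
Add an isolated point $*$ to $\bO$, and set $c(x,*)=c(*,x)=\delta(x)^2/2$ and $c(*,*)=0$. Add an atom at $*$ of mass $\nu(\Omega)+1$ to $\mu$, and one of mass $\mu(\Omega)+1$ to $\nu$. Kantorovich duality gives an optimal coupling and continuous potentials $a_1,a_2$. The coupling charges $(*,*)$, so we may assume $a_1(*)=a_2(*)=0$. Then $a_i\le\delta^2/2$.

Discard the mass at $(*,*)$, and elsewhere replace $*$ by a boundary point nearest to the other coordinate. This gives an admissible plan $\gamma$. Redefine $a_i=0$ on $\pO$. Then $a_1(x)+a_2(y)\le c(x,y)$ on $\bO\times\bO$, with equality $\gamma$-a.e. Set
\[
\phi=\inf_{y\in\bO}\{c(\cdot,y)-a_2(y)\},\qquad\psi=\inf_{x\in\bO}\{c(x,\cdot)-\phi(x)\}.
\]
On $\bO$ we have $\phi\ge a_1$, $\psi\ge a_2$ and $\phi(x)+\psi(y)\le c(x,y)$. So equality holds $\gamma$-a.e., and taking $x=y\in\pO$ shows that $\phi=\psi=0$ on $\pO$. Integrating the inequality against any admissible plan shows that $\gamma$ is optimal.
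\end{proof}

\begin{lemma}\label{lem:map}
Let $\mu,\nu\ll\m$ in Lemma \ref{lem:dual}, and set
\[
A=\{x\in\Omega:\phi=\delta^2/2\},\qquad B=\{y\in\Omega:\psi=\delta^2/2\},\qquad T(x)=\exp_x(-\nabla\phi(x)).
\]
Then $T_\#(\mu|_{\Omega\setminus A})=\nu|_{\Omega\setminus B}$. For $\mu$-a.e.\ $x\in\Omega\setminus A$ the geodesic $x_s=\exp_x(-s\nabla\phi(x))$, $s\in[0,1]$, lies in $\Omega$. Moreover
\begin{equation}\label{eq:cost}
Wb_2(\mu,\nu)^2=\int_\Omega|\nabla\phi|^2\,d\mu+\int_B\delta^2\,d\nu,\qquad|\nabla\phi|=\delta\ \text{ a.e.\ on }A.
\end{equation}
\end{lemma}

\begin{proof}
Call $x,y\in\bO$ partners if $\phi(x)+\psi(y)=c(x,y)$. A point $x\in\Omega$ has a partner on $\pO$ if and only if $x\in A$. If $\phi$ is differentiable at $x$, its only possible partner is $T(x)$, at distance $|\nabla\phi(x)|$ \cite{Mc}. The same holds for $\psi$ and $B$. So $\gamma$ sends $\mu|_A$ to $\pO$, takes $\nu|_B$ from $\pO$, and couples the remaining parts through $T$. This also gives \eqref{eq:cost}. Partners in $\Omega$ satisfy $\sd(x,y)^2\le\delta(x)^2+\delta(y)^2<(\delta(x)+\delta(y))^2$, so a minimising geodesic between them avoids $\pO$.
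\end{proof}

\subsection{Properties of $Wb_2$ and of the energy}
Let $w=Wb_2(\mu,\nu)$ and $\zeta\in\cT$. The Cauchy--Schwarz inequality, the bound $\psi\le-\phi$ and Markov's inequality give, respectively,
\begin{gather}
\Big|\int\zeta\,d(\mu-\nu)\Big|\le\mathrm{Lip}(\zeta)\big(\mu(\Omega)+\nu(\Omega)\big)^{1/2}w,\qquad w^2\le2\int\phi\,d(\mu-\nu),\label{eq:weak}\\
\gamma(\Omega\times\pO)\le\mu(\Sigma_{\sqrt w})+w,\qquad\gamma(\pO\times\Omega)\le\nu(\Sigma_{\sqrt w})+w.\label{eq:exit}
\end{gather}
In particular $Wb_2(u\m,v\m)^2\le C\|u-v\|_{L^1}$.

Set $\cF(\mu)=\int_\Omega F(u)\,d\m$ if $\mu=u\m$, and $\cF(\mu)=\infty$ if $\mu\not\ll\m$. We often identify $u$ with $u\m$. Note that $F\ge0=F(1)$. The sublevels of $\cF$ are bounded in $L^\alpha$, equi-integrable and weakly compact in $L^1$. By \eqref{eq:weak} and the uniform Lipschitz bound on $\phi$, the distance $Wb_2$ induces the weak $L^1$ topology on them. So they are compact and $\cF$ is lower semicontinuous. Strict convexity of $F$ gives (see \cite{Vis})
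\begin{equation}\label{eq:strong}
Wb_2(u_k,u)\to0\ \text{ and }\ \cF(u_k)\to\cF(u)<\infty\quad\Longrightarrow\quad u_k\to u\ \text{ in }L^\alpha.
\end{equation}

\section{Evolution variational inequalities}\label{sec:EVI}

We first recall the metric notions. Let $E\ge0$ be lower semicontinuous on a metric space $(X,d)$, with local slope $|\partial E|(x)=\limsup_{y\to x}(E(x)-E(y))_+/d(x,y)$. A locally absolutely continuous curve $(x_t)_{t>0}$ is a \emph{curve of maximal slope} if $E(x_t)$ is finite and non-increasing and
\[
\frac d{dt}E(x_t)\le-\frac12|x'|^2(t)-\frac12|\partial E|^2(x_t)\qquad\text{for a.e.\ }t.
\]
A continuous curve in $\{E<\infty\}$ solves EVI$_K$ on $[t_0,\infty)$ if, for all $y\in X$ and $t_0\le s<t$,
\begin{equation}\label{eq:EVIint}
\frac12d(x_t,y)^2-\frac12d(x_s,y)^2+\int_s^t\Big(\frac K2d(x_r,y)^2+E(x_r)\Big)dr\le(t-s)E(y).
\end{equation}
The following facts hold for individual solutions of EVI$_K$, see \cite[Section 3]{MS}.
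\begin{enumerate}
\item[(E1)] For two solutions, $e^{Kt}d(x_t,y_t)$ is non-increasing.
\item[(E2)] On $(t_0,\infty)$ the maps $t\mapsto x_t$ and $t\mapsto E(x_t)$ are locally Lipschitz, and $-\frac d{dt}E(x_t)=|x'|^2(t)=|\partial E|^2(x_t)$ a.e.
\item[(E3)] The function $e^{Kt}|\partial E|(x_t)$ is non-increasing.
\end{enumerate}

\begin{definition}\label{def:weak}
A \emph{weak solution} of \eqref{eq:model} is a weakly continuous curve $(u_t)_{t\ge0}$ in $L^1_+(\Omega)$, strongly continuous at $t=0$, such that $u\in L^\alpha((0,T)\times\Omega)$ for all $T$ and
\begin{equation}\label{eq:weaksol}
\int_\Omega\zeta(u_t-u_s)\,d\m=\int_s^t\!\int_\Omega(u_r^\alpha-1)\Delta\zeta\,d\m\,dr\qquad\text{for all }\zeta\in\cT,\ 0\le s<t.
\end{equation}
\end{definition}

Since $\partial_n\zeta$ is arbitrary, \eqref{eq:weaksol} contains the boundary condition.

Call $u_0\in C^\infty(\bO)$ \emph{regular} if it is positive and equals $1$ near $\pO$. For such data the maximum principle makes \eqref{eq:model} uniformly parabolic, and there is a positive solution $S_tu_0$, smooth on $[0,\infty)\times\bO$. These classical solutions contract the $L^1$ distance, see \cite[Ch.~V]{LSU} and \cite[Ch.~3]{Va}. So $S_t$ extends to a strongly continuous contraction semigroup on $L^1_+(\Omega)$. We set
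\[
\cK_\Lambda=\{u\in L^1_+:|u^\alpha-1|\le\Lambda\theta\},\qquad\cK^-=\{u\in L^1_+:u\le1\}.
\]
The next proposition is proved in Appendix \ref{app:PDE}.

\begin{proposition}\label{prop:S}
Let $u_0\in L^1_+(\Omega)$.
\begin{enumerate}
\item[(a)] We have $\cF(S_tu_0)\le\cF(u_0)$. The sets $\cK_\Lambda$ and $\cK^-$ are invariant under $S_t$, and in each of them the regular data are $L^1$-dense.
\item[(b)] For every $t>0$ there is $\Lambda$ with $S_tu_0\in\cK_\Lambda$.
\item[(c)] Every weak solution starting at $u_0$ equals $S_tu_0$.
\end{enumerate}
\end{proposition}

Our main estimate is the following above-tangent inequality.

\begin{theorem}\label{thm:tangent}
Let $\mu=u\m$, where $u\in C^\infty(\bO)$ is positive and equals $1$ on $\pO$. Let $\cF(\nu)<\infty$, and let $\phi$ be as in Lemma \ref{lem:dual}. Then
\begin{equation}\label{eq:tangent}
\cF(\nu)-\cF(\mu)+\int_\Omega\langle\nabla u^\alpha,\nabla\phi\rangle\,d\m\ge\frac K2Wb_2(\mu,\nu)^2
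\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(a)] $u\in\cK_\Lambda$ with $\Lambda\ge1$, and $K=-C\Lambda^2$;
\item[(b)] $u\in\cK^-$, $\Ric\ge K\ge0$ in $\Omega$, $\sH\ge0$, and either $\alpha=1$ or $K=0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:EVI}
Let $u_0\in L^1_+(\Omega)$ and $K$ satisfy {\rm(a)} or {\rm(b)} of Theorem \ref{thm:tangent}. Then $u_t=S_tu_0$ solves {\rm EVI}$_K$ for $\cF$ in $(\mathcal M(\Omega),Wb_2)$ on $[0,\infty)$.
\end{corollary}

\begin{proof}
Let first $u_0$ be regular. Fix $\nu$ with $\cF(\nu)<\infty$, put $e(t)=\frac12Wb_2(u_t,\nu)^2$, and let $\phi_t$ be a potential for $(u_t,\nu)$. Duality gives
\[
e(t')-e(t)\ge\int_\Omega\phi_t(u_{t'}-u_t)\,d\m\qquad\text{for all }t,t'\ge0.
\]
The $\phi_t$ are uniformly bounded, so $e$ is locally Lipschitz. At each point of differentiability,
\[
e'(t)=\int_\Omega\phi_t\Delta u_t^\alpha\,d\m=-\int_\Omega\langle\nabla u_t^\alpha,\nabla\phi_t\rangle\,d\m,
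\]
because $\phi_t=0$ on $\pO$. By Proposition \ref{prop:S}(a), Theorem \ref{thm:tangent} applies to $u_t$ and yields \eqref{eq:EVIint}. For general $u_0$, approximate in $L^1$ by regular data of the same class. The solutions converge in $Wb_2$, uniformly in time, and \eqref{eq:EVIint} passes to the limit by Fatou's lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:tangent}}\label{sec:proof}

Write $\nu=v\m$, $p=u^\alpha$ and $F_0=F-1$. Let $D$ be the left-hand side of \eqref{eq:tangent}, and let $\kappa$ be a lower bound for $\Ric$ in $\Omega$. We use the notation of Lemma \ref{lem:map}.

Since $\phi$ is semiconcave, its distributional Hessian is a finite measure. The density of this measure is the Alexandrov Hessian $\nabla^2\phi$, and its singular part is negative semidefinite. Thus the distributional Laplacian of $\phi$ is $\Delta\phi\,\m-\sing$, where $\Delta\phi$ is the pointwise Laplacian and $\sing\ge0$ is singular.

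\medskip
\noindent\emph{Step 1: Mass moving in the interior.}
The $c$-concave potential $\phi$ transports $\mu|_{\Omega\setminus A}$ to $\nu|_{\Omega\setminus B}$, and both measures are absolutely continuous. We can therefore use the Jacobian equation \cite[Section 4]{CMS}, \cite[Ch.~11, 14]{Vi}. It states the following for a.e.\ $x\in\Omega\setminus A$. In a parallel orthonormal frame along $(x_s)$, the matrix $Y(s)$ of Jacobi fields with $Y(0)=I$ and $Y'(0)=-\nabla^2\phi(x)$ is invertible for $s\in[0,1]$, and
\[
u(x)=v(T(x))J_1(x),\qquad\text{where }J_s(x)=e^{\Psi(x)-\Psi(x_s)}\det Y(s).
\]
The matrix $U=Y'Y^{-1}$ is symmetric and solves $U'+U^2+R=0$, where the curvature matrix satisfies $|R|\le C|\nabla\phi(x)|^2$. We set
\[
b(x)=\int_0^1(1-s)|U(s)|^2\,ds,
\]
with the Hilbert--Schmidt norm. We have $(\log J_s)''=-|U|^2-\Ric(\dot x_s,\dot x_s)$, and $(\log J_s)'=-\Delta\phi(x)$ at $s=0$. As $x_s\in\Omega$, Taylor's formula gives
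\begin{equation}\label{eq:logJ}
-\log J_1\ge\Delta\phi+b+\tfrac\kappa2|\nabla\phi|^2.
\end{equation}

The remainder $b$ controls the Hessian. Indeed, for a unit vector $e$, integrating the derivative of $(1-s)^2\langle Ue,e\rangle$ gives
\[
\langle U(0)e,e\rangle=\int_0^1\Big(2(1-s)\langle Ue,e\rangle+(1-s)^2\big(|Ue|^2+\langle Re,e\rangle\big)\Big)ds.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:hess}
|\nabla^2\phi(e,e)|\le\sqrt{2b}+b+C|\nabla\phi|^2\qquad\text{a.e.\ in }\Omega\setminus A.
\end{equation}

For $J>0$ and $\alpha>1$ we have $JF_0(u/J)-F_0(u)=p\,\frac{J^{1-\alpha}-1}{\alpha-1}\ge-p\log J$. For $\alpha=1$ the first and last expressions are equal. Since $F_0(0)=0$, a change of variables and \eqref{eq:logJ} yield
\begin{equation}\label{eq:step1}
\int_{\Omega\setminus B}F_0(v)\,d\m-\int_{\Omega\setminus A}F_0(u)\,d\m\ge\int_{\Omega\setminus A}p\big(\Delta\phi+b+\tfrac\kappa2|\nabla\phi|^2\big)\,d\m.
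\end{equation}
In particular, the non-negative quantity
\[
\cG:=\int_{\Omega\setminus A}p\,b\,d\m+\int_\Omega p\,d\sing
\]
is finite.

\medskip
\noindent\emph{Step 2: Mass entering from the boundary.}
For $z\in\pO$, let $-\ell(z)$ be the right derivative at $0$ of the semiconcave Lipschitz function $s\mapsto\phi(N(z,s))$. It is also the limit of the derivatives as $s\downarrow0$. We test the distributional Laplacian of $\phi$ with $\mathbf 1_\Omega\,p\min\{\delta/\eps,1\}$ and let $\eps\to0$. As $p=1$ on $\pO$, we obtain
\begin{equation}\label{eq:green}
\int_\Omega\langle\nabla p,\nabla\phi\rangle\,d\m=-\int_\Omega p\,\Delta\phi\,d\m+\int_\Omega p\,d\sing+\int_{\pO}\ell\,d\sigma.
\end{equation}
From $\phi\le\delta^2/2$ we get $\ell\ge0$. Suppose that $y=N(z,s)\in B$ with $\delta(y)=s$. Then, for $0<r<s$,
\[
\phi(N(z,r))\le c(N(z,r),y)-\psi(y)\le\tfrac12(s-r)^2-\tfrac12s^2.
\]
Dividing by $r$ and letting $r\to0$, we find
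\begin{equation}\label{eq:ell}
N(z,s)\in B\ \text{ and }\ \delta(N(z,s))=s\quad\Longrightarrow\quad s\le\ell(z).
\end{equation}
In normal coordinates this gives
\begin{equation}\label{eq:step2}
\int_{\pO}\ell\,d\sigma\ge\int_B\Theta^{-1}\,d\m.
\end{equation}

\medskip
\noindent\emph{Step 3: Mass leaving through the boundary.}
Almost everywhere on $A$, the functions $\phi$ and $\delta^2/2$ have the same first and second derivatives. So $\Delta\phi=1+\delta\Delta\delta$ there. Moreover $F_0(u)+p\le p\log p$. This is an identity for $\alpha=1$. For $\alpha>1$ it reads $\alpha u\frac{u^{\alpha-1}-1}{\alpha-1}\le\alpha u^\alpha\log u$, which follows from $e^t-1\le te^t$. Adding \eqref{eq:step1} and \eqref{eq:green} and using \eqref{eq:step2}, we arrive at
\begin{equation}\label{eq:master}
D\ge\cG+\frac\kappa2\int_{\Omega\setminus A}p|\nabla\phi|^2d\m-\int_Ap\,(\log p+\delta\Delta\delta)\,d\m+\int_B\big(F(v)-1+\Theta^{-1}\big)\,d\m.
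\end{equation}
Since $F(v)\ge v\log v-v+1$, Fenchel's inequality bounds the last integrand:
\begin{equation}\label{eq:fenchel}
F(v)-1+\Theta^{-1}\ge-v\log\Theta.
\end{equation}

\medskip
\noindent\emph{Step 4: Case {\rm(b)}.}
Take $\kappa=K$ and $\kappa'=0$ in \eqref{eq:HK}. As $\log p\le0$, \eqref{eq:master} and \eqref{eq:fenchel} give
\[
D\ge\frac K2\int_{\Omega\setminus A}p|\nabla\phi|^2\,d\m+K\int_Ap\,\delta^2\,d\m+\frac K2\int_B\delta^2\,d\nu.
\]
If $K=0$ this is the claim. If $\alpha=1$, then $p=u$ and the claim follows from \eqref{eq:cost}.

\medskip
\noindent\emph{Step 5: Case {\rm(a)}.}
After multiplying $\Lambda$ by a constant, we have $|p-1|\le\Lambda\delta$. Together with \eqref{eq:HK}, this gives
\[
\log p+\delta\Delta\delta\le C\Lambda\delta,\qquad\log\Theta\le C\delta,\qquad p\le u\max\{1,p\}\le u(1+\Lambda\delta).
\]
Write $w=Wb_2(\mu,\nu)$. By \eqref{eq:cost}, the term with $\kappa$ in \eqref{eq:master} is at least $-C\Lambda w^2$. We split the last two integrals at distance $r=\eps/\Lambda$ from $\pO$. Here $\eps\le\min\{r_0,1/4\}$, with $r_0$ from Lemma \ref{lem:trace}.

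On $\Sigma_{2r}$ we have $\frac12\le p\le\frac32$ and $u\ge\frac12$. Since $F\ge0$, the contribution of $\Sigma_r$ to the last two terms of \eqref{eq:master} is at least $-C\Lambda\int_{(A\cup B)\cap\Sigma_r}\delta\,d\m$. By Lemma \ref{lem:trace} and \eqref{eq:cost}, this is at least
\[
-C\Lambda\Big(r\,\cG+\frac{w^2}r\Big)=-C\eps\,\cG-\frac C\eps\Lambda^2w^2,
\]
with $C$ independent of $\eps$. We fix $\eps$ so that $C\eps\le1$. The first term is then absorbed by $\cG$ in \eqref{eq:master}.

Outside $\Sigma_r$ we have $1\le\Lambda\delta/\eps$. Hence $p(\log p+\delta\Delta\delta)\le C\Lambda^2\delta^2u$ and $v\log\Theta\le C\Lambda\delta^2v$ there. By \eqref{eq:fenchel} and \eqref{eq:cost}, this region contributes at least $-C\Lambda^2w^2$. Altogether $D\ge-C\Lambda^2w^2$. \qed

\section{Diffusion equations with general Dirichlet data as gradient flows}\label{sec:GF}

\subsection{Variations across the boundary}
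Let $\xi$ be a smooth vector field on $M$ with flow $\Phi_\eps$. We perturb a measure $\nu$ by extending it with density $1$ outside $\Omega$, transporting it, and restricting it again:
\[
\nu^\eps:=\big((\Phi_\eps)_\#(\nu+\m|_{M\setminus\Omega})\big)\big|_\Omega.
\]

\begin{lemma}\label{lem:var}
Let $\nu=v\m$, $\cF(\mu),\cF(\nu)\le E$ and $|\eps|\le1$. Then
\begin{equation}\label{eq:varF}
\cF(\nu^\eps)\le\cF(\nu)-\eps\int_\Omega(v^\alpha-1)\di\xi\,d\m+C\eps^2.
\end{equation}
If $\xi=\nabla\zeta$ with $\zeta\in\cT$, and $w=Wb_2(\mu,\nu)$, then
\begin{equation}\label{eq:varW}
Wb_2(\mu,\nu^\eps)^2\le w^2+2\eps\int\zeta\,d(\nu-\mu)+|\eps|\,w\,\omega(w)+C\eps^2.
\end{equation}
The constant $C$ and the non-decreasing function $\omega$ may depend on $\xi$ and $E$, and $\omega(0+)=0$.
\end{lemma}

\begin{proof}
Extend $v$ by $1$ to $M$. Let $J=1+\eps\di\xi+O(\eps^2)$ be the Jacobian of $\Phi_\eps$ with respect to $\m$. Since $F\ge0=F(1)$ and $\int_M(J-1)\,d\m=0$,
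\[
\cF(\nu^\eps)\le\int_MJF(v/J)\,d\m=\cF(\nu)+\int_Mv^\alpha\,\frac{J^{1-\alpha}-1}{\alpha-1}\,d\m,
\]
where the fraction means $-\log J$ if $\alpha=1$. Expanding in $\eps$ and using $\int_M\di\xi\,d\m=0$ gives \eqref{eq:varF}.

Let $\gamma$ be optimal for $(\mu,\nu)$. An admissible plan on $M\times M$ for $(\mu,\nu^\eps)$ is
\[
(\mathrm{id}\times\Phi_\eps)_\#\big(\gamma|_{\bO\times\Omega}\big)+\gamma|_{\Omega\times\pO}+(\mathrm{id},\Phi_\eps)_\#\big(\m|_{M\setminus\Omega}\big).
\]
Its last part costs at most $C\eps^2$. Semiconcavity of $\sd(x,\cdot)^2$ and Taylor's formula for $\zeta$ along a minimising geodesic give
\[
\sd(x,\Phi_\eps(y))^2\le\sd(x,y)^2+2\eps\big(\zeta(y)-\zeta(x)\big)+C|\eps|\,\sd(x,y)^2+C\eps^2.
\]
We integrate this over $\bO\times\Omega$. The integral of $\zeta(y)-\zeta(x)$ over $\bO\times\bO$ is $\int\zeta\,d(\nu-\mu)$. Its integral over $\Omega\times\pO$ is at most $Cw\,\gamma(\Omega\times\pO)^{1/2}$ in absolute value. Now \eqref{eq:varW} follows from \eqref{eq:exit} and the equi-integrability of $\{\cF\le E\}$.
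\end{proof}

\subsection{Gradient flow characterisation}

\begin{theorem}\label{thm:char}
Let $\cF(u_0)<\infty$. Then $S_tu_0$ is the unique weak solution of \eqref{eq:model}. For a $Wb_2$-continuous curve $(u_t)_{t\ge0}$ with $\cF(u_t)\le\cF(u_0)$, the following are equivalent:
\begin{enumerate}
\item[(i)] it is a weak solution of \eqref{eq:model};
\item[(ii)] it is a curve of maximal slope of $\cF$;
\item[(iii)] for every $s>0$ it solves {\rm EVI}$_K$ on $[s,\infty)$ for some $K\in\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
The curve $S_tu_0$ is continuous and has energy at most $\cF(u_0)$. It satisfies (iii) by Proposition \ref{prop:S}(b) and Corollary \ref{cor:EVI}. So (i)$\Rightarrow$(iii) by Proposition \ref{prop:S}(c), and (iii)$\Rightarrow$(ii) by (E2). It remains to prove (ii)$\Rightarrow$(i), which also shows that $S_tu_0$ is a weak solution.

Let $\mu_t=u_t\m$ be a curve of maximal slope. It is weakly continuous in $L^1$. Lower semicontinuity gives $\cF(\mu_t)\to\cF(\mu_0)$ as $t\to0$, so it is strongly continuous at $0$ by \eqref{eq:strong}. Fix $\zeta\in\cT$. By \eqref{eq:weak}, $f(t)=\int\zeta\,d\mu_t$ is locally absolutely continuous on $(0,\infty)$. Put $e(t)=\cF(\mu_t)$. For a.e.\ $t$, the derivatives $e'(t)$, $f'(t)$ and $|\mu'|(t)$ exist, the slope $a=|\partial\cF|(\mu_t)$ is finite, and
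\begin{equation}\label{eq:maxslope}
-e'(t)\ge\tfrac12a^2+\tfrac12|\mu'|^2(t).
\end{equation}

Fix such a $t$ and $\eta\in\R$. Apply Lemma \ref{lem:var} with $\xi=\nabla\zeta$, $\mu=\mu_t$, $\nu=\mu_{t+\tau}$ and $\eps=\eta\tau$, where $\tau\downarrow0$. By \eqref{eq:varW}, $Wb_2(\mu_t,\nu^\eps)=O(\tau)$. The definition of the slope and Young's inequality give
\[
\cF(\mu_t)-\cF(\nu^\eps)\le a\,Wb_2(\mu_t,\nu^\eps)+o(\tau)\le\frac\tau2a^2+\frac1{2\tau}Wb_2(\mu_t,\nu^\eps)^2+o(\tau).
\]
We insert \eqref{eq:varF} and \eqref{eq:varW} and divide by $\tau$. Since $u_{t+\tau}\to u_t$ in $L^\alpha$ by \eqref{eq:strong}, the limit $\tau\to0$ gives
\[
-e'(t)+\eta\int_\Omega(u_t^\alpha-1)\Delta\zeta\,d\m\le\tfrac12a^2+\tfrac12|\mu'|^2(t)+\eta f'(t)+C\eta^2.
\]
We subtract \eqref{eq:maxslope} and let $\eta\to0$ from both sides. This yields $f'(t)=\int_\Omega(u_t^\alpha-1)\Delta\zeta\,d\m$, which is \eqref{eq:weaksol}.
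\end{proof}

\subsection{Convergence of the minimising movement scheme}
Let $\cF(u_0)<\infty$ and $\tau>0$. Set $\mu^0=u_0\m$, and let $\mu^{k+1}=u^{k+1}\m$ minimise $\cF+\frac1{2\tau}Wb_2(\mu^k,\cdot)^2$. Minimisers exist because the sublevels of $\cF$ are compact. Put $u_{\tau,0}=u_0$ and $u_{\tau,t}=u^{k+1}$ for $t\in(k\tau,(k+1)\tau]$.

\begin{theorem}\label{thm:JKO}
For every $t\ge0$, $Wb_2(u_{\tau,t},S_tu_0)\to0$ as $\tau\to0$.
\end{theorem}

\begin{proof}
Let $w_k=Wb_2(\mu^k,\mu^{k+1})$. Then $\cF(\mu^k)\le\cF(u_0)$ and $\sum_kw_k^2\le2\tau\cF(u_0)$. By \cite[Prop.~3.3.1]{AGS}, every sequence $\tau\to0$ has a subsequence along which $u_{\tau,t}\to u_t$ in $Wb_2$ for all $t$. The limit is continuous and satisfies $\cF(u_t)\le\cF(u_0)$, so it is strongly continuous at $0$ as above. By uniqueness, it suffices to verify \eqref{eq:weaksol} on each interval $[0,T]$. Constants below may depend on $T$ and $\cF(u_0)$.

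Compare $\nu=\mu^{k+1}$ with $\nu^\eps$ and let $\eps\to0$ from both sides. For $\xi=\nabla\zeta$ with $\zeta\in\cT$, Lemma \ref{lem:var} gives
\[
\Big|\int\zeta\,d(\mu^{k+1}-\mu^k)-\tau\int_\Omega\big((u^{k+1})^\alpha-1\big)\Delta\zeta\,d\m\Big|\le w_k\,\omega(w_k).
\]
The sum of these errors over $k\tau\le T$ tends to $0$, since $\sum_{k\tau\le T}w_k\le C$ and $\max_kw_k\to0$.

It remains to show that $u_\tau^\alpha\to u^\alpha$ in $L^1((0,T)\times\Omega)$. If $\xi$ has compact support in $\Omega$, then $Wb_2(\nu,\nu^\eps)\le C|\eps|\|\xi\|_\infty$. The same comparison then gives
\[
\Big|\int_\Omega(u^{k+1})^\alpha\di\xi\,d\m\Big|\le C\|\xi\|_\infty\frac{w_k}\tau.
\]
Hence $\int_0^T\|u_{\tau,t}^\alpha\|_{BV}\,dt\le C$. Fix $R>0$, and let $I_\tau$ be the set of $t\le T$ with $\|u_{\tau,t}^\alpha\|_{BV}\le R$. Compactness of $BV\subset L^1$ and the weak convergence of $u_{\tau,t}$ give $\mathbf 1_{I_\tau}(t)\|u_{\tau,t}^\alpha-u_t^\alpha\|_{L^1}\to0$ for every $t$. These norms are uniformly bounded, and $[0,T]\setminus I_\tau$ has measure at most $C/R$. We conclude by letting $\tau\to0$ and then $R\to\infty$.
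\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By elliptic regularity and the maximum principle, $h$ is smooth and positive on $\bO$. Embed $\Omega$ in a large torus $M$, and extend $g=h^{1/\alpha-1}g_{\rm Eucl}$ and $\m=h\rho_\infty\,dx$ smoothly to $M$. Let $\mathcal A\varphi=\nabla\cdot(e^{-V}\nabla\varphi)$, with Euclidean derivatives. Since $\mathcal Ah=0$, the Laplacian of $(M,g,\m)$ is given in $\Omega$ by
\[
\Delta\zeta=\frac1{h\rho_\infty}\nabla\cdot\big(h^2e^{-V}\nabla\zeta\big)=\frac1{\rho_\infty}\mathcal A(h\zeta).
\]
For $u=\rho/\rho_\infty$ we have $(e^V\rho)^\alpha=hu^\alpha$. So \eqref{eq:PDE} is equivalent to \eqref{eq:model}. With $\varphi=h\zeta$, identity \eqref{eq:weaksol} becomes
\[
\int_\Omega\varphi(\rho_t-\rho_s)\,dx=\int_s^t\!\int_\Omega\big((e^V\rho_r)^\alpha-h\big)\mathcal A\varphi\,dx\,dr\qquad\text{for all }\varphi\in\cT.
\]
This is the usual very weak form of \eqref{eq:PDE}. With the regularity in Definition \ref{def:weak}, it is what we mean by a weak solution. Finally $u\m=h\rho\,dx$, so $\cE(\rho)=\cF(u)$ and $\cW(\rho,\tilde\rho)=Wb_2(u,\tilde u)$. Also $\theta$ is comparable to the Euclidean distance from $\pO$. The claims now follow from Theorems \ref{thm:char} and \ref{thm:JKO} and Corollary \ref{cor:EVI}.
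\end{proof}

\subsection{Curvature and optimality}\label{sec:sharp}
Let $P_t$ be the heat semigroup of $\Delta$ with zero boundary values. For $\alpha=1$ we have $S_tu=1+P_t(u-1)$. For $u\in C^\infty(\bO)$ with $u=1$ on $\pO$ and for $\zeta\in\cT$, define
\[
\cB(u,\zeta)=\int_\Omega u\big(|\nabla^2\zeta|^2+\Ric(\nabla\zeta,\nabla\zeta)\big)\,d\m+\int_{\pO}\big(\sH+\tfrac12\partial_nu\big)(\partial_n\zeta)^2\,d\sigma.
\]
On $\pO$ we have $\nabla\zeta=(\partial_n\zeta)n$ and $\Delta\zeta=\nabla^2\zeta(n,n)+\sH\,\partial_n\zeta$. Green's and Bochner's formulas therefore give
\begin{equation}\label{eq:reilly}
\cB(u,\zeta)=\frac12\int_\Omega\Delta u\,|\nabla\zeta|^2\,d\m+\int_\Omega\di(u\nabla\zeta)\,\Delta\zeta\,d\m.
\end{equation}

\begin{lemma}\label{lem:lin}
Let $\alpha=1$, $L\ge1$ and $K\in\R$. Assume that $Wb_2(S_tu,S_tv)\le e^{-Kt}Wb_2(u,v)$ for all $t\ge0$ and $0\le u,v\le L$. Then
\[
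\cB(u,\zeta)\ge K\int_\Omega u|\nabla\zeta|^2\,d\m
\]
for all $\zeta\in\cT$ and all $u\in C^\infty(\bO)$ with $0<u<L$ in $\Omega$ and $u=1$ on $\pO$.
\end{lemma}

\begin{proof}
Let $f=-\di(u\nabla\zeta)$. Both sides are continuous in $\zeta\in H^2$, so by elliptic regularity we may assume $0\ne f\in C_c^\infty(\Omega)$. Then $0<u+\eps f<L$ in $\Omega$ for small $\eps>0$. Put $u_t=S_tu$ and $w_\eps(t)=Wb_2(u_t,u_t+\eps P_tf)$. By assumption $w_\eps(t)\le e^{-Kt}w_\eps(0)$.

Extend $u>0$ and $\zeta$ smoothly to $M$, and extend $f$ by its formula. The flow of the vector fields $\eps u\nabla\zeta/(u+s\eps f)$, $s\in[0,1]$, carries $u\m$ to $(u+\eps f)\m$. It moves $x$ by at most $\eps|\nabla\zeta(x)|+O(\eps^2)$. Keeping only the trajectories that start or end in $\Omega$, we get
\[
w_\eps(0)^2\le\eps^2\int_\Omega u|\nabla\zeta|^2\,d\m+o(\eps^2).
\]
On the other hand, let $\gamma$ be an optimal plan at time $t$. Then
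\[
\eps\int_\Omega\zeta P_tf\,d\m=\int\big(\zeta(y)-\zeta(x)\big)d\gamma\le w_\eps(t)\Big(\int|\nabla\zeta(x)|^2d\gamma\Big)^{1/2}+O(\eps^2),
\]
and $\gamma(\pO\times\Omega)\to0$ as $\eps\to0$ by \eqref{eq:exit}. Hence
\[
\int_\Omega\zeta P_tf\,d\m\le e^{-Kt}\Big(\int_\Omega u|\nabla\zeta|^2d\m\Big)^{1/2}\Big(\int_\Omega u_t|\nabla\zeta|^2d\m\Big)^{1/2}.
\]
Equality holds at $t=0$. Both sides are differentiable there, since $f$ and $u-1$ belong to $H^2\cap H^1_0$. Comparing derivatives and using \eqref{eq:reilly} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Corollary \ref{cor:EVI} and (E1) give (i)$\Rightarrow$(ii)$\Rightarrow$(iii), including the case $\alpha>1$, $K=0$.

Let $\alpha=1$ and assume (iii). For smooth $\eta:\bO\to(0,1)$, apply Lemma \ref{lem:lin} with $L=1$ to $u=\eta+(1-\eta)e^{-k\theta^2}$, which has $\partial_nu=0$. As $k\to\infty$ we obtain
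\[
\int_\Omega\eta\big(|\nabla^2\zeta|^2+\Ric(\nabla\zeta,\nabla\zeta)-K|\nabla\zeta|^2\big)\,d\m+\int_{\pO}\sH\,(\partial_n\zeta)^2\,d\sigma\ge0.
\]
Letting $\eta\to0$ gives $\sH\ge0$, because $\partial_n\zeta$ is arbitrary. For $\zeta\in C_c^\infty(\Omega)$, the arbitrariness of $\eta$ shows that the bracket is non-negative pointwise. Choosing $\zeta$ with prescribed gradient and zero Hessian at a point gives $\Ric\ge K$.

Finally let $L>1$ and $u=1+(L-1)(1-e^{-k\theta})$. Then $\partial_nu=k(L-1)\partial_n\theta$, so $\cB(u,\theta)\to-\infty$ as $k\to\infty$, while $\int u|\nabla\theta|^2d\m$ stays bounded. By Lemma \ref{lem:lin}, the contraction estimate fails for every $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $u_0$ be as in the statement, $u_t=S_tu_0$ and $I(u)=\int_\Omega|\nabla u|^2/u\,d\m$. For $t>0$, both $\log u_t$ and $\Delta u_t$ vanish on $\pO$. Integration by parts and \eqref{eq:reilly} give
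\[
\frac d{dt}\cF(u_t)=-I(u_t),\qquad\frac d{dt}I(u_t)=-2\cB(u_t,\log u_t).
\]
Whatever the distance, (E2) and (E3) show that $e^{2Kt}I(u_t)$ is non-increasing. As $t\to0$, $u_t\to u_0$ in $W^{2,q}$ for all $q<\infty$. Hence
\begin{equation}\label{eq:necessary}
\cB(u_0,\log u_0)\ge K\,I(u_0).
\end{equation}

Let $y$ solve
\[
y'=\Big(\frac{Le^{-y}-1}{L-1}\Big)^{2/3},\qquad y(0)=0.
\]
It reaches $\log L$ at a finite point, and we continue it by this constant. Then $0\le y'\le y'(0)=1$ and $y''=-\frac{2L}{3(L-1)}e^{-y}\sqrt{y'}$. So $y\in C^2$ and
\[
\int_0^\infty e^y(y'')^2\,ds=\frac{4L^2}{9(L-1)^2}\int_0^\infty e^{-y}y'\,ds=\frac{4L}{9(L-1)}.
\]
Take $u_0=e^{y(k\delta)}$ with $k=\Lambda/L$ large. Then $u_0\in C^2(\bO)$, $1\le u_0\le\min\{L,1+\Lambda\delta\}$, and $\partial_nu_0=-k$. In normal coordinates we find $0<I(u_0)=O(k)$ and
\[
\cB(u_0,\log u_0)=k^3\sigma(\pO)\Big(\frac{4L}{9(L-1)}-\frac12\Big)+O(k^2)=-k^3\sigma(\pO)\frac{L-9}{18(L-1)}+O(k^2).
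\]
Now \eqref{eq:necessary} gives $K\le-c\Lambda^2$ for large $\Lambda$.
\end{proof}

\appendix

\section{A trace estimate for Kantorovich potentials}

We keep the notation of Section \ref{sec:proof}. The proof uses only \eqref{eq:hess} and \eqref{eq:ell} from that section.

\begin{lemma}\label{lem:trace}
There are $r_0,C>0$, independent of $\mu$ and $\nu$, such that for $0<r\le r_0$
\[
\int_{(A\cup B)\cap\Sigma_r}\delta\,d\m\le Cr\Big(\int_{\Sigma_{2r}\setminus A}b\,d\m+\sing(\Sigma_{2r})\Big)+\frac Cr\int_{\Sigma_{2r}}|\nabla\phi|^2\,d\m.
\]
\end{lemma}

\begin{proof}
Choose $r_0\le1$ such that $N$ is a diffeomorphism from $\pO\times(0,2r_0)$ onto $\Sigma_{2r_0}$, with $\frac12\le\Theta\le2$. The function $q(z,s)=\partial_s\phi(N(z,s))$ has bounded variation. The curves $N(z,\cdot)$ are geodesics, so $\partial_sq$ is the $(\nabla\delta,\nabla\delta)$ component of the distributional Hessian of $\phi$. The singular part of this Hessian is negative semidefinite with trace $-\sing$. By the slicing theorem for $BV$ functions \cite[Section 3.11]{AFP}, for a.e.\ $z$ we therefore have
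\[
Dq(z,\cdot)=q'\,ds-\sing_z,\qquad q'=\nabla^2\phi(\nabla\delta,\nabla\delta),
\]
where the measures $\sing_z\ge0$ are singular and $\int_{\pO}\sing_z((0,2r))\,d\sigma\le2\,\sing(\Sigma_{2r})$.

Put
\[
\chi=\min\{|q|,r\}^2,\qquad Q(z)=\operatorname*{ess\,sup}_{0<s<r}\sqrt{\chi(z,s)}.
\]
Almost everywhere on $A$ we have $q=s$ and $q'=1$. On $B$ we have $s\le\ell(z)=|q(z,0+)|$ by \eqref{eq:ell}. So $s\le Q(z)$ for a.e.\ point $N(z,s)$ of $(A\cup B)\cap\Sigma_r$, and
\begin{equation}\label{eq:Q}
\int_{(A\cup B)\cap\Sigma_r}\delta\,d\m\le\int_{\pO}Q^2\,d\sigma.
\end{equation}

We compare $\chi(z,s)$, for $s<r$, with its average over $(r,2r)$. Only the negative variation of $\chi(z,\cdot)$ enters:
\begin{equation}\label{eq:var}
Q(z)^2\le\frac1r\int_r^{2r}q^2\,ds+\big(D\chi(z,\cdot)\big)^-\big((0,2r)\big).
\end{equation}
Since $\chi$ is a $2r$-Lipschitz function of $q$, the singular part of $D\chi(z,\cdot)$ is bounded by $2r\,\sing_z$. The density $\chi'$ is non-negative a.e.\ on $A$, where $q>0$ and $q'=1$. Outside $A$, \eqref{eq:hess} and Young's inequality give
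\[
|\chi'|\le2\min\{|q|,r\}\big(\sqrt{2b}+b+C|\nabla\phi|^2\big)\le4rb+\frac Cr|\nabla\phi|^2.
\]
We insert these bounds in \eqref{eq:var}, integrate over $\pO$, and conclude by \eqref{eq:Q}.
\end{proof}

\section{Regularisation and uniqueness of weak solutions}\label{app:PDE}

\begin{proof}[Proof of Proposition \ref{prop:S}]
For a regular datum, $p=(S_tu_0)^\alpha$ is smooth and positive and solves
\begin{equation}\label{eq:p}
\partial_tp=\alpha p^\beta\Delta p,\qquad\beta=1-1/\alpha.
\end{equation}

\emph{Step 1: Proof of {\rm(a)}.}
Truncation and mollification show that regular data are dense in $\cK_\Lambda$ and in $\cK^-$. They also show that any $u_0$ of finite energy is an $L^1$ limit of regular data with converging energies. So it suffices to treat regular data. Since $F'(1)=0$, integration by parts shows that the energy decreases. Now regard \eqref{eq:p} as a linear equation with the given coefficient $\alpha p^\beta$. Then $1+\Lambda\theta$ is a supersolution, $1-\Lambda\theta$ is a subsolution, and $1$ is a solution. The maximum principle gives the invariance.

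\smallskip
\emph{Step 2: Proof of {\rm(b)}.}
If $\alpha=1$, then $S_tu_0-1=P_t(u_0-1)\in\cT$, which suffices. Let $\alpha>1$. We prove a bound that is uniform over all regular data; it then extends to $L^1_+$. By (a) we may assume $t\le1$. With $\Gamma$ a large constant and $k=1/\beta>1$, set
\[
\overline p=1+\Gamma t^{-k}\theta,\qquad\underline p=y_+^k,\qquad y=1-\Gamma t^{-1/2}\theta.
\]
Then $\partial_t\overline p=-k\Gamma t^{-k-1}\theta$ and $\alpha\overline p^\beta\Delta\overline p\le-\alpha\Gamma^{1+\beta}t^{-k-1}\theta^\beta$. So $\overline p$ is a supersolution of \eqref{eq:p} for large $\Gamma$. Where $y>0$, we have
\[
\partial_t\underline p\le\frac{ky^{k-1}}{2t},\qquad\alpha\underline p^\beta\Delta\underline p\ge\alpha k(k-1)y^{k-1}\frac{\Gamma^2|\nabla\theta|^2}t.
\]
There $\theta<1/\Gamma$, so $|\nabla\theta|$ is bounded below if $\Gamma$ is large. Thus $\underline p$ is a subsolution on its positivity set for large $\Gamma$.

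A regular datum lies in some $\cK_\Lambda$, so $\underline p\le p\le\overline p$ for all small $t>0$ by (a). The classical comparison principle extends this to $t\le1$. It applies to $\underline p$ because this function is smooth wherever $\underline p\ge\min p>0$. Hence $-k\Gamma t^{-1/2}\theta\le p-1\le\Gamma t^{-k}\theta$.

\smallskip
\emph{Step 3: Proof of {\rm(c)}.}
We adapt the classical $H^{-1}$ contraction argument. Let $u$ be a weak solution, and let $G=\int_0^\infty P_t\,dt$ be the Green operator. For $0\le\eta\in C_c^\infty(\Omega)$, use in \eqref{eq:weaksol} the smooth time-dependent test function $\zeta_r=GP_{\alpha(t-r)}\eta$. Since $u^\alpha-1\ge\alpha(u-1)$,
\[
\frac d{dr}\int_\Omega\zeta_r(u_r-1)\,d\m=\int_\Omega P_{\alpha(t-r)}\eta\,\big(\alpha(u_r-1)-(u_r^\alpha-1)\big)\,d\m\le0.
\]
Thus $0\le Gu_t\le\theta+GP_{\alpha t}(u_0-1)$, which is bounded for $t>0$. So $\int u_t\,Gu_t\,d\m<\infty$, that is, $u_t\in H^{-1}(\Omega)$.

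Fix $s>0$, and let $\tilde u$ be a classical solution starting from a regular datum at time $s$. Put $f=u-\tilde u$ and $q=u^\alpha-\tilde u^\alpha$. Testing \eqref{eq:weaksol} with the Dirichlet eigenfunctions gives, for $\eps>0$ and $t>s$,
\[
\|P_\eps f_t\|_{H^{-1}}^2=\|P_\eps f_s\|_{H^{-1}}^2-2\int_s^t\!\int_\Omega P_\eps f_r\,P_\eps q_r\,d\m\,dr.
\]
There is $a>0$ with $f,q\ge-a$, so $(P_\eps f+a)(P_\eps q+a)\ge0$. Also $P_\eps f\to f$ and $P_\eps q\to q$ in $L^1((s,t)\times\Omega)$. By Fatou's lemma, the lower limit of the double integral is at least $\iint fq\ge0$. Hence $\|f_t\|_{H^{-1}}\le\|f_s\|_{H^{-1}}$.

The bounded non-negative functions $1+P_\eps(u_s-1)$ converge to $u_s$ in $L^1$ and in $H^{-1}$, and each of them is an $L^2$ limit of regular data. So we can let $\tilde u_s\to u_s$ in both norms, and we obtain $u_t=S_{t-s}u_s$. Letting $s\to0$ gives $u_t=S_tu_0$.
\end{proof}

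\end{document}
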